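\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\fa}{\mathfrak a}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\bary}{\mathit{bar}}
\newcommand{\tbary}{\widetilde{\mathit{bar}}}
\newcommand{\HK}{\mathcal H_{K\times K}(\omega_0)}

\begin{document}

\title[Properness of K-energy on group compactifications]{A short proof of the properness of K-energy on group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Li, Zhou and Zhu for the properness of Mabuchi's K-energy on a polarized compactification of a reductive group $G$. The nonlinear part of the K-energy is an entropy with respect to Haar measure, and we bound it by one application of Jensen's inequality on $G$. The linear part is bounded by integrating the tangent plane inequality for a convex function. No estimate near the Weyl walls and no compactness argument is needed.
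\end{abstract}

\maketitle

\section{Introduction}

Properness of Mabuchi's K-energy modulo automorphisms characterizes the K\"ahler classes that contain a metric of constant scalar curvature \cite{BDL,CC}. On manifolds with a large symmetry group one hopes to read it from a polytope. For toric manifolds, Donaldson \cite{Don} expressed the K-energy through Legendre functions, and Zhou and Zhu \cite{ZZ} found an explicit sufficient condition for properness. After Delcroix \cite{Del1} had solved the K\"ahler--Einstein problem on Fano compactifications of reductive groups, Li, Zhou and Zhu \cite{LZZ} extended the condition of \cite{ZZ} to all polarized group compactifications. The purpose of this paper is to give a short proof of their theorem.

Let $G=K^{\mathbb C}$ be a connected complex reductive group of dimension $n$ and rank $r$, with centre $Z(G)$. Let $(M,L)$ be a \emph{polarized compactification} of $G$. Thus $M$ is a projective $G\times G$-manifold with open dense orbit $G$, and $L$ is an ample $G\times G$-linearized line bundle. Fix a maximal torus $T\subset K$ and a system $\Phi_+$ of positive roots. Let $\Xi$ be the relative interior of the cone generated by $\Phi_+$, and put
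$$\rho=\frac12\sum_{\alpha\in\Phi_+}\alpha,\qquad \pi(y)=\prod_{\alpha\in\Phi_+}\langle\alpha,y\rangle^2 .$$
Let $P$ be the polytope of $(M,L)$ and $P_+$ its intersection with the closed positive Weyl chamber. As in \cite{LZZ}, $P$ is placed so that the origin $O$ is an interior point. We give $2P_+$ the probability measure
$$dm=\frac1V\,\pi\,dy,\qquad V=\int_{2P_+}\pi\,dy .$$

Let $\{F_A\}$ be the facets of $2P_+$ that do not lie in a Weyl wall. The facet $F_A$ lies in a hyperplane $\langle y,v_A\rangle=\lambda_A>0$, where $v_A$ is primitive in the lattice of one-parameter subgroups of $T^{\mathbb C}$. The cones $E_A=\{ty\mid t\in[0,1],\ y\in F_A\}$ subdivide $2P_+$. Set
$$\Lambda_A=\frac2{\lambda_A}\bigl(1+\langle2\rho,v_A\rangle\bigr),\qquad \Lmin=\min_A\Lambda_A,$$
and let $\Lambda$ be the step function equal to $\Lambda_A$ on $E_A$. The average scalar curvature of the class $2\pi c_1(L)$ is $\bar S=n\int\Lambda\,dm$, as we check in Section 3. There are two natural barycentres,
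$$\bary=\int_{2P_+}y\,dm,\qquad \tbary=\frac{\int_{2P_+}y\Lambda\,dm}{\int_{2P_+}\Lambda\,dm},$$
and a subscript $ss$ will denote the semisimple component.

Fix a $K\times K$-invariant K\"ahler form $\omega_0\in2\pi c_1(L)$. Let $\HK$ be the space of smooth $K\times K$-invariant functions $\phi$ on $M$ with $\omega_\phi=\omega_0+\ddb\phi>0$. For $\sigma\in Z(G)$, let $\phi_\sigma$ be a potential of $\sigma^*\omega_\phi$. The K-energy $\mu_{\omega_0}$ is \emph{proper} on $\HK$ modulo $Z(G)$ if
$$\mu_{\omega_0}(\phi)\geq\inf_{\sigma\in Z(G)}p\bigl(J_{\omega_0}(\phi_\sigma)\bigr),\qquad\forall\phi\in\HK,$$
for a continuous function $p$ tending to $+\infty$ at $+\infty$. Here $J_{\omega_0}$ is Aubin's functional. The main theorem of \cite{LZZ} is the following.

\begin{theo}[Li--Zhou--Zhu]\label{main}
Assume that the Futaki invariant of $(M,L)$ vanishes and that
\begin{gather}
\Lmin\cdot\tbary_{ss}-4\rho\in\Xi,\label{c1}\\
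\tbary_{ss}-\bary_{ss}\in\bar\Xi,\label{c2}\\
(n+1)\Lmin-\bar S>0.\label{c3}
\end{gather}
Then $\mu_{\omega_0}$ is proper on $\HK$ modulo $Z(G)$.
\end{theo}

We prove a slightly stronger statement, in which the two barycentres are merged into the single point
$$q=(n+1)\,\tbary-n\,\bary .$$

\begin{theo}\label{strong}
Assume that
\begin{equation}\label{hyp}
(n+1)\Lmin-\bar S\geq0\qquad\text{and}\qquad\Lmin\cdot q-4\rho\in\Xi .
\end{equation}
Then there are $\delta,C>0$ such that
$$\mu_{\omega_0}(\phi)\geq\delta\inf_{\sigma\in Z(G)}J_{\omega_0}(\phi_\sigma)-C,\qquad\forall\phi\in\HK .$$
\end{theo}

The point $q$ is due to Delcroix. With a strict inequality in \eqref{hyp}, Theorem \ref{strong} is the group case of his criterion for horosymmetric manifolds \cite[Theorem D]{Del2}. In \cite{Del3} he proved a related criterion for uniform K-stability of spherical varieties, where a non-strict inequality is allowed. To pass from that criterion to properness one needs the uniform Yau--Tian--Donaldson correspondence for spherical manifolds. What is new in the present paper is the proof.

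In \cite{LZZ} the K-energy is split into a linear and a nonlinear functional of the Legendre function $u$. The linear part is bounded below by a compactness argument. The nonlinear part is compared with its tangent at Guillemin's function, following \cite{Don,ZZ}. Integration by parts then produces a coefficient that is singular along the Weyl walls, and the longest part of the proof is a case-by-case study of this singularity where walls and facets meet. The same scheme is followed in \cite{LZ} and in \cite{Del2}, which relies on \cite{LZZ} for general group compactifications.

We keep the splitting, but compare every term with the first moment
$$\|\nabla u\|_1:=\int_{2P_+}|\nabla u|\,dm .$$
Haar measure grows at most like $e^{4\langle\rho,x\rangle}$, so Jensen's inequality bounds the nonlinear part below by $-\epsilon\|\nabla u\|_1-C_\epsilon$ for every $\epsilon>0$. After a central translation, convexity bounds the linear part below by $c\|\nabla u\|_1$. A Lipschitz estimate bounds $J_{\omega_0}$ above by $C\|\nabla u\|_1+C$. We also rederive the formula for the K-energy, by writing the scalar curvature as a divergence. No result proved in \cite{LZZ} is used. The inputs are Delcroix's formula for the Monge--Amp\`ere operator on $G$, the $KAK$ integral formula, and basic facts on toric metrics.

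Several ideas come from earlier work. The decomposition of the linear part into nonnegative terms is that of \cite{ZZ,LZZ}, centred at $q$ as in \cite{Del2}. The use of Jensen's inequality for the entropy in the Chen--Tian formula \cite{Chen,Tian} goes back to Tian's $\alpha$-invariant criterion \cite{Tian}. Berman and Berndtsson \cite{BB} treat the toric Fano K-energy through the entropy of the real Monge--Amp\`ere measure. For K-semistable toric manifolds, Tian and Zhang \cite{TZ} recently obtained a logarithmic lower bound of the K-energy, a result of the same nature as Proposition \ref{nonlinear} below.

Section 2 collects the preliminaries and computes the scalar curvature. The K-energy is reduced to the polytope in Section 3. Section 4 contains the estimates and the proofs of both theorems.

\section{Preliminaries}

\subsection{Roots and Haar measure}
Let $\fa=\sqrt{-1}\,\mathrm{Lie}(T)$. We identify $\fa$ with its dual by a scalar product invariant under the Weyl group $W$. There is an orthogonal splitting $\fa=\fa_z\oplus\fa_{ss}$ into central and semisimple parts, and we write $x=x_z+x_{ss}$. Let $\fa_+$ be the open positive chamber. The simple roots form a basis of $\fa_{ss}$, and each $\eta\in\Xi$ has positive coefficients in this basis. Hence there is $c_\eta>0$ with
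\begin{equation}\label{cone}
\langle\eta,x\rangle\geq c_\eta|x_{ss}|,\qquad\forall x\in\bar\fa_+ .
\end{equation}

By the $KAK$ decomposition, a $K\times K$-invariant function $h$ on $G$ is determined by the $W$-invariant function $x\mapsto h(\exp x)$ on $\fa$. We denote both by $h$. Haar measure $dV_G$ is bi-invariant, and it is the squared modulus of a holomorphic $n$-form. With $\mathbf J(x)=\prod_{\alpha\in\Phi_+}\sinh^2\langle\alpha,x\rangle$, there is a constant $C_H>0$ such that
\begin{equation}\label{KAK}
\int_Gh\,dV_G=C_H\int_{\fa_+}h\,\mathbf J\,dx
\end{equation}
whenever $h$ is invariant and either nonnegative or integrable \cite[Proposition 5.28]{Kna}. For a suitable normalization of $dV_G$, every smooth invariant function $\psi$ on $G$ satisfies
\begin{equation}\label{MA}
(\ddb\psi)^n=\frac{\det(\nabla^2\psi)\,\pi(\nabla\psi)}{\mathbf J}\,dV_G
\end{equation}
at the points of $\exp\fa_+$ \cite[Corollary 1.3]{Del1}.

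\subsection{Invariant metrics and Legendre functions}
We recall the standard description of invariant metrics \cite{AK,Del1}. The closure $Z$ of $T^{\mathbb C}$ in $M$ is a toric variety with polytope $P$. It is smooth, being a component of the fixed locus of $T$ acting by conjugation.

On $G$ we have $\omega_0=\ddb\psi_0$ with $\psi_0=-\log|e_L|^2$. Here $e_L$ is a $G\times G$-semi-invariant frame of $L|_G$, and the norm is a $K\times K$-invariant metric on $L$. The polytope $2P$ is the closure of $\nabla\psi_0(\fa)$. A linear function $\langle a,x\rangle$ with $a\in\fa_z$ is pluriharmonic on $G$, and adding it to $\psi_0$ translates $2P$ by $a$. We may use any such translate that has $O$ in its interior.

For $\phi\in\HK$ put $\psi=\psi_0+\phi$. This is a potential of the toric K\"ahler metric $\omega_\phi|_Z$, so it has the following well-known properties \cite{Gui,Don}.

\begin{itemize}
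\item[(T1)] The Hessian $\nabla^2\psi$ is positive definite, and $\nabla\psi$ is a diffeomorphism from $\fa$ onto $\mathrm{Int}(2P)$. Its inverse is $\nabla u$, where the \emph{Legendre function} $u(y)=\sup_x(\langle x,y\rangle-\psi(x))$ is convex and bounded on $2P$. By $W$-invariance, $\nabla\psi$ maps $\fa_+$ onto $\mathrm{Int}(2P_+)$.
\item[(T2)] The map $\nabla\psi$ extends to $Z$ and induces a homeomorphism $Z/T\to2P$. If $y$ lies in the relative interior of a facet of $2P$ with primitive outer normal $v$, there is $x\in\fa$ such that, as $\tau\to+\infty$,
$$\nabla\psi(x+\tau v)\to y,\qquad\log\det\nabla^2\psi(x+\tau v)=-2\tau+O(1).$$
\end{itemize}
The last formula expresses the smoothness of the volume form of $Z$. Near the limit point, the toric divisor is the zero set of a monomial coordinate $\zeta$, and $|\zeta|$ is a constant multiple of $e^{-\tau}$ along the ray. The determinant is $|\zeta|^2$ times a smooth positive function.

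We write $u_0$ for the Legendre function of $\psi_0$. A bounded convex function on a polytope has uniformly bounded variation on all segments, so $\|\nabla u\|_1<\infty$. By \eqref{KAK}, \eqref{MA} and the substitution $y=\nabla\psi(x)$, invariant functions $h$ satisfy
\begin{equation}\label{push}
\frac1{V_M}\int_Mh\,\omega_\phi^n=\int_{2P_+}h(\nabla u)\,dm,\qquad V_M=\int_M\omega_0^n .
\end{equation}

\subsection{The scalar curvature}
Given $\phi\in\HK$, define a smooth invariant function $f$ on $G$ and a smooth vector field $X$ on $\mathrm{Int}(2P)$ by
\begin{equation}\label{deff}
\omega_\phi^n=e^{-f}dV_G,\qquad X(y)=(\nabla f)(\nabla u(y)).
\end{equation}
We regard the scalar curvature $S=\mathrm{tr}_{\omega_\phi}\mathrm{Ric}(\omega_\phi)$ as a function of $y$ through $x=\nabla u(y)$.

\begin{lem}\label{scalar}
\begin{enumerate}
\item $S\pi=\mathrm{div}(\pi X)$ in the interior of $2P_+$.
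\item $X$ extends continuously to $2P$. It is bounded uniformly along any smooth path $\{\phi_t\}_{0\leq t\leq 1}$ in $\HK$.
\item $\langle X,v_A\rangle=\Lambda_A\lambda_A$ on $F_A$, and $\Lambda_A>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $G$ we have $\mathrm{Ric}(\omega_\phi)=\ddb f$. Apply \eqref{MA} to $\psi+\tau f$ and take the logarithmic derivative at $\tau=0$. This gives
$$S=\mathrm{tr}\bigl((\nabla^2\psi)^{-1}\nabla^2f\bigr)+\langle\nabla\log\pi,X\rangle .$$
The first term is $\mathrm{div}X$, because $\nabla^2u=(\nabla^2\psi)^{-1}$.

(2) For $\xi\in\fa$, let $\xi_M$ be the vector field on $M$ that generates left translation by $\exp(\tau\xi)$. Since $dV_G$ is invariant, the Lie derivative of $\omega_\phi^n$ along $\xi_M$ is $-(\xi_Mf)\,\omega_\phi^n$. So $\xi_Mf$ extends to a smooth $T$-invariant function on $M$, which depends smoothly on $t$ along a path. Its restriction to $\exp\fa$ is $\langle\nabla f,\xi\rangle$. Now use the homeomorphism in (T2).

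(3) By continuity it is enough to consider $y$ in the relative interior of $F_A$. Then $y\in\fa_+$. Take the ray $x+\tau v_A$ given by (T2). It lies in $\fa_+$ for large $\tau$, so $\langle\alpha,v_A\rangle\geq0$ for all $\alpha\in\Phi_+$. In particular $\Lambda_A>0$, and along the ray $\log\mathbf J=4\langle\rho,v_A\rangle\tau+O(1)$. Also $\pi(\nabla\psi)\to\pi(y)>0$. By \eqref{MA} and (T2),
$$f(x+\tau v_A)=\bigl(2+4\langle\rho,v_A\rangle\bigr)\tau+O(1)=\Lambda_A\lambda_A\tau+O(1).$$
By (2), the $\tau$-derivative of the left side converges to $\langle X(y),v_A\rangle$. This limit must therefore be $\Lambda_A\lambda_A$.
\end{proof}

\section{Reduction of the K-energy}

Write $\omega_t=\omega_{t\phi}$ and $S_t=S(\omega_t)$, and let $\bar S$ be the average of the scalar curvature. The K-energy and Aubin's functional are
\begin{align*}
\mu_{\omega_0}(\phi)&=-\frac1{V_M}\int_0^1\!\!\int_M\phi\,(S_t-\bar S)\,\omega_t^n\,dt,\\
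J_{\omega_0}(\phi)&=\frac1{V_M}\int_0^1\!\!\int_M\phi\,(\omega_0^n-\omega_t^n)\,dt .
\end{align*}

\subsection{Reduced K-energy}
With $f$ as in \eqref{deff}, set $\mathcal K=\mathcal L+\mathcal N$, where
\begin{align*}
\mathcal L(u)&=\int_{2P_+}\bigl[\langle\Lambda y-4\rho,\nabla u\rangle+(n\Lambda-\bar S)u\bigr]\,dm,\\
\mathcal N(u)&=\int_{2P_+}\bigl[4\langle\rho,\nabla u\rangle-f(\nabla u)\bigr]\,dm .
\end{align*}
These integrals converge absolutely, since $u$ and $\nabla f$ are bounded and $\|\nabla u\|_1<\infty$. The next formula is another form of \cite[Proposition 3.1]{LZZ}.

\begin{prop}\label{reduction}
For $\phi\in\HK$ we have $\mu_{\omega_0}(\phi)=\mathcal K(u)-\mathcal K(u_0)$.
\end{prop}

\begin{proof}
Let $u_t,f_t,X_t$ be associated with $t\phi$. Then
$$\dot u_t=-\phi(\nabla u_t),\qquad\dot f_t=-\mathrm{tr}_{\omega_t}\ddb\phi,$$
and both are uniformly bounded. For $0<s<1$ put $\Omega_s=s\cdot2P_+$. This is a compact subset of $\mathrm{Int}(2P)$, on which $u_t$ and $X_t$ are smooth jointly in $t$ and $y$. Let $\nu_A=v_A/|v_A|$, and let $d\sigma_0$ be surface measure. Since $\pi$ vanishes on the walls, Lemma \ref{scalar}(1) and the divergence theorem give
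\begin{equation}\label{div1}
\int_{\Omega_s}\bigl(S_t\dot u_t+\langle X_t,\nabla\dot u_t\rangle\bigr)\pi\,dy=\sum_A\int_{sF_A}\dot u_t\langle X_t,\nu_A\rangle\pi\,d\sigma_0 .
\end{equation}
As $\pi$ is homogeneous of degree $n-r$, we have $\mathrm{div}(\pi y)=n\pi$. The field $y$ is tangent to the lateral faces of each cone $sE_A$. Applying the divergence theorem on these cones, we get
\begin{equation}\label{div2}
\int_{\Omega_s}\Lambda\bigl(n\dot u_t+\langle y,\nabla\dot u_t\rangle\bigr)\pi\,dy=\sum_A\int_{sF_A}\dot u_t\langle\Lambda_Ay,\nu_A\rangle\pi\,d\sigma_0 .
\end{equation}

Now truncate $\mathcal K(u_t)$, in which the terms containing $\rho$ cancel:
$$k_s(t)=\int_{\Omega_s}\bigl[\Lambda\langle y,\nabla u_t\rangle+(n\Lambda-\bar S)u_t-f_t(\nabla u_t)\bigr]\,dm .$$
The $t$-derivative of $f_t(\nabla u_t)$ is $\dot f_t(\nabla u_t)+\langle X_t,\nabla\dot u_t\rangle$. So \eqref{div1} and \eqref{div2} yield
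\begin{align*}
k_s'(t)={}&\int_{\Omega_s}\bigl[(S_t-\bar S)\dot u_t-\dot f_t(\nabla u_t)\bigr]\,dm\\
&+\frac1V\sum_A\int_{sF_A}\dot u_t\langle\Lambda_Ay-X_t,\nu_A\rangle\pi\,d\sigma_0 .
\end{align*}
All integrands here are bounded uniformly in $s$ and $t$. Integrate over $t\in[0,1]$ and let $s\to1$. The boundary terms tend to $0$ by Lemma \ref{scalar}(2), (3) and dominated convergence. By \eqref{push}, the term with $\dot f_t$ tends to $0$, because $\int_M\dot f_t\,\omega_t^n=0$, and the remaining term tends to $\mu_{\omega_0}(\phi)$. On the left, $k_s(1)-k_s(0)\to\mathcal K(u)-\mathcal K(u_0)$.
\end{proof}

For $\phi\equiv1$ we have $\mu_{\omega_0}(\phi)=0$ and $u=u_0-1$. Thus Proposition \ref{reduction} gives
\begin{equation}\label{Sbar}
\int_{2P_+}(n\Lambda-\bar S)\,dm=0,
\end{equation}
which is the formula for $\bar S$ stated in the introduction. In particular $\bar S\geq n\Lmin>0$. Define the step function
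$$g=(n+1)\Lambda-\bar S .$$
From \eqref{Sbar} and the definition of $q$ we obtain
\begin{equation}\label{g}
\int_{2P_+}g\,dm=\frac{\bar S}n,\qquad\int_{2P_+}y\,g\,dm=\frac{\bar S}n\,q .
\end{equation}

\subsection{The Futaki invariant}
Let $\xi\in\fa_z$ and $\sigma=\exp\xi\in Z(G)$. Pulling back the metric on $L$ by $\sigma$ shows that we may take $\phi_\sigma=\psi(\cdot+\xi)-\psi_0\in\HK$. Its Legendre function is
\begin{equation}\label{shift}
u_\sigma(y)=u(y)-\langle\xi,y\rangle .
\end{equation}

\begin{lem}\label{futaki}
We have $\mu_{\omega_0}(\phi_\sigma)=\mu_{\omega_0}(\phi)-\frac{\bar S}n\langle q,\xi\rangle$. If the Futaki invariant vanishes, then $q\in\fa_{ss}$.
\end{lem}

\begin{proof}
Since $dV_G$ is invariant, $f$ is replaced by $f(\cdot+\xi)$, while $\nabla u_\sigma=\nabla u-\xi$. As $\langle\rho,\xi\rangle=0$, we get $\mathcal N(u_\sigma)=\mathcal N(u)$. By \eqref{g},
$$\mathcal L(u)-\mathcal L(u_\sigma)=\int_{2P_+}\langle\xi,y\rangle\,g\,dm=\frac{\bar S}n\langle q,\xi\rangle .$$
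This proves the formula. The derivative of the K-energy along the flow of a real holomorphic vector field is, up to a constant factor, the real part of its Futaki invariant. If this vanishes, then $\langle q,\xi\rangle=0$ for every $\xi\in\fa_z$.
\end{proof}

\section{Properness of the K-energy}

Throughout this section $u$ is the Legendre function associated with some $\phi\in\HK$, and all constants are independent of $\phi$.

\subsection{Estimate of $\mathcal N$}
This estimate holds without any assumption on the polytope.

\begin{prop}\label{nonlinear}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
$$\mathcal N(u)\geq-\epsilon\|\nabla u\|_1-C_\epsilon .$$
\end{prop}

\begin{proof}
Let $\gamma$ be the invariant function on $G$ given by $\gamma(x)=4\langle\rho,x\rangle+\epsilon|x|$ on $\bar\fa_+$. By \eqref{push}, Jensen's inequality and \eqref{deff},
\begin{align*}
-\mathcal N(u)-\epsilon\|\nabla u\|_1&=\frac1{V_M}\int_M(f-\gamma)\,\omega_\phi^n\\
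&\leq\log\Bigl(\frac1{V_M}\int_Me^{f-\gamma}\omega_\phi^n\Bigr)=\log\Bigl(\frac1{V_M}\int_Ge^{-\gamma}\,dV_G\Bigr).
\end{align*}
The last integral does not depend on $\phi$. Since $\mathbf J(x)\leq e^{4\langle\rho,x\rangle}$ on $\fa_+$, formula \eqref{KAK} bounds it by $C_H\int_{\fa}e^{-\epsilon|x|}dx<\infty$.
\end{proof}

\subsection{Estimate of $\mathcal L$}
Assume \eqref{hyp}. Then $g\geq0$. By \eqref{g}, $q$ is the barycentre of the nonzero, absolutely continuous measure $g\,dm$ on the convex set $2P_+$. So $q$ is an interior point of $2P_+$. Moreover, there is $\kappa>0$ such that
\begin{equation}\label{kappa}
\int_{2P_+}\langle v,y-q\rangle^+g\,dm=\frac12\int_{2P_+}|\langle v,y-q\rangle|\,g\,dm\geq\kappa|v|,\qquad\forall v\in\fa,
\end{equation}
because the middle expression is a norm in $v$. Here $a^+=\max(a,0)$.

\begin{prop}\label{linear}
Under \eqref{hyp}, there is $c>0$ such that $\mathcal L(u)\geq c\|\nabla u\|_1$ whenever $\nabla u(q)\in\fa_{ss}$.
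\end{prop}

\begin{proof}
Put
\begin{align*}
w(y)&=u(y)-u(q)-\langle\nabla u(q),y-q\rangle,\\
w^*(y)&=\langle\nabla w(y),y-q\rangle-w(y).
\end{align*}
Both functions are nonnegative by convexity. The integrand of $\mathcal L(u)$ equals
$$\langle\Lambda q-4\rho,\nabla u\rangle+gw+\Lambda w^*+(n\Lambda-\bar S)u(q)+g\,\langle\nabla u(q),y-q\rangle .$$
The last two terms have integral zero by \eqref{Sbar} and \eqref{g}.

To bound the first term, let $\eta=\Lmin q-4\rho\in\Xi$. For $x\in\fa_+$ we have $\Lmin\langle q,x\rangle=\langle\eta+4\rho,x\rangle\geq0$. Hence, by \eqref{cone},
$$\langle\Lambda q-4\rho,x\rangle\geq\langle\eta,x\rangle\geq c_\eta|x_{ss}| .$$
Since $\nabla u$ maps $\mathrm{Int}(2P_+)$ to $\fa_+$, it follows that
\begin{equation}\label{three}
\mathcal L(u)\geq c_\eta\int_{2P_+}|(\nabla u)_{ss}|\,dm+\int_{2P_+}gw\,dm+\Lmin\int_{2P_+}w^*\,dm .
\end{equation}

The tangent plane inequality $w(y')\geq w(y)+\langle\nabla w(y),y'-y\rangle$, together with $w,w^*\geq0$, gives
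$$\langle\nabla w(y),y'-q\rangle^+\leq w(y')+w^*(y).$$
Integrate this against $g(y')\,dm(y')$ and then against $dm(y)$. By \eqref{kappa} and \eqref{g},
\begin{equation}\label{grad}
\kappa\int_{2P_+}|\nabla w|\,dm\leq\int_{2P_+}gw\,dm+\frac{\bar S}n\int_{2P_+}w^*\,dm .
\end{equation}
Finally, $\nabla u(q)\in\fa_{ss}$ means that $(\nabla u)_z=(\nabla w)_z$. So $|\nabla u|\leq|(\nabla u)_{ss}|+|\nabla w|$, and the proposition follows from \eqref{three} and \eqref{grad}.
\end{proof}

\subsection{Estimate of $J_{\omega_0}$}

\begin{lem}\label{J}
Let $D$ be the diameter of $2P$. Then $J_{\omega_0}(\phi)\leq D\bigl(\|\nabla u\|_1+\|\nabla u_0\|_1\bigr)$.
\end{lem}

\begin{proof}
The function $t\mapsto\int_M\phi\,(\omega_0^n-\omega_t^n)$ is nondecreasing, since its derivative is $n\int_M\sqrt{-1}\partial\phi\wedge\bar\partial\phi\wedge\omega_t^{n-1}$. Therefore, by \eqref{push},
$$J_{\omega_0}(\phi)\leq\frac1{V_M}\int_M\phi\,(\omega_0^n-\omega_\phi^n)=\int_{2P_+}\bigl[\phi(\nabla u_0)-\phi(\nabla u)\bigr]\,dm .$$
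Both $\nabla\psi$ and $\nabla\psi_0$ take values in $2P$, so $\phi=\psi-\psi_0$ is $D$-Lipschitz on $\fa$. The last integrand is thus at most $D(|\nabla u_0|+|\nabla u|)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{strong}]
Given $\phi\in\HK$, take $\xi=(\nabla u(q))_z$ and $\sigma=\exp\xi$. By \eqref{shift}, $\nabla u_\sigma(q)\in\fa_{ss}$. Condition \eqref{hyp} forces $q\in\fa_{ss}$, so $\mu_{\omega_0}(\phi)=\mu_{\omega_0}(\phi_\sigma)$ by Lemma \ref{futaki}. Apply Proposition \ref{reduction}, Proposition \ref{linear}, Proposition \ref{nonlinear} with $\epsilon=c/2$, and then Lemma \ref{J}. We obtain
\begin{align*}
\mu_{\omega_0}(\phi)&=\mathcal L(u_\sigma)+\mathcal N(u_\sigma)-\mathcal K(u_0)\\
&\geq\frac c2\|\nabla u_\sigma\|_1-C_{c/2}-\mathcal K(u_0)\geq\frac c{2D}\,J_{\omega_0}(\phi_\sigma)-C. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
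The Futaki invariant vanishes, so Lemma \ref{futaki} gives
$$q=q_{ss}=\tbary_{ss}+n\bigl(\tbary_{ss}-\bary_{ss}\bigr).$$
By \eqref{c1} and \eqref{c2}, $\Lmin q-4\rho\in\Xi+\bar\Xi\subset\Xi$. Together with \eqref{c3}, this gives \eqref{hyp}. Theorem \ref{strong} now yields properness with $p(t)=\delta t-C$.
\end{proof}

\end{document}
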